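\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\title{Logarithmic sums of polynomials \\ and entire functions over separated sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy
\noindent
{\bf Abstract.}
Let $\Lambda$ be a separated real sequence and let
$J(f)=\sum_{\lambda\in\Lambda}(1+\lambda^2)^{-1}\log^+|f(\lambda)|$.
By a theorem of Koosis, for $\Lambda=\mathbb{Z}$ the polynomials with
$J(f)\le\eta$ form a normal family if $\eta$ is small enough. We show that
this happens exactly when $\eta<\pi^2/2$. For an arbitrary $\Lambda$ and for
entire functions of exponential type at most $a$, the threshold is given by
$a+\sqrt{2\eta}=\pi D$, where $D$ is the interior Beurling--Malliavin density
of $\Lambda$. We also find the least logarithmic sum with which a given
entire function can be approximated.

\bigskip

\begin{center}
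{\bf \large Introduction}
\end{center}

Let $f$ be a polynomial. By the Poisson--Jensen inequality, the size of $f$
in the complex plane is controlled by the logarithmic integral
$$
\int\limits_\mathbb{R}\frac{\log^+|f(x)|}{1+x^2}\,dx.
$$
Any set of polynomials on which this integral is bounded is therefore a
{\it normal family}, by which we mean that it is uniformly bounded on compact
subsets of $\mathbb{C}$. This fact is basic for weighted polynomial
approximation and for Krein's test in the moment problem.
\smallskip

For weights and measures on a discrete set the integral has to be replaced by
a sum. Let $\Lambda\subset\mathbb{R}$ be {\it $\delta$-separated}, so that its
points are at mutual distances at least $\delta>0$. The {\it logarithmic sum}
of $f$ over $\Lambda$ is
$$
J(f)=J_\Lambda(f)=\sum_{\lambda\in\Lambda}\frac{\log^+|f(\lambda)|}{1+\lambda^2}.
$$
A polynomial may vanish on a long stretch of $\Lambda$ and be large between
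its zeros, and a bound for $J$ no longer implies normality. Nevertheless,
P.~Koosis proved that {\it for $\Lambda=\mathbb{Z}$ and sufficiently small
$\eta>0$ the polynomials with $J(f)\le\eta$ form a normal family.} He obtained
this in 1966 for even polynomials \cite{ko66}; the general case is in
\cite[VIII.B]{ko1}. The theorem is strong enough to imply the
Beurling--Malliavin multiplier theorem \cite{bm1}; see \cite{ko98}.
\smallskip

Another method, based on least superharmonic majorants, was developed by
H.L.~Pedersen and Koosis \cite{p97,kp,ko98b}. They showed that {\it for
$a<\pi$ and sufficiently small $\eta=\eta(a)$ the theorem holds for entire
functions of exponential type at most $a$.} Pedersen \cite{p98,p00} took up the
question of how much of the structure of the integers is needed here, and
obtained such estimates for certain relatively dense discrete sets. Sums over
complex sequences and over points of a closed curve were studied by Koosis
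\cite{ko01,ko01b}.
\smallskip

Two problems remain. How large may $\eta$ be? For which sequences $\Lambda$
is the theorem true? To our knowledge neither has been solved, and the first
is open already for polynomials and $\Lambda=\mathbb{Z}$. In this paper we
solve both for separated real sequences. The main tool is a multiplier of
exponential type arbitrarily close to $\sqrt{2\eta}$, which we construct by
an elementary extremal argument.
\smallskip

Throughout, $z=x+iy$, $t^+=\max(t,0)$ and $f^*(z)=\overline{f(\overline z)}$.
The exponential type of an entire function $f$ is denoted by
$\sigma(f)\in[0,\infty]$. We put ${\cal E}_a=\{f:\sigma(f)\le a\}$ and
$PW_a={\cal E}_a\cap L^2(\mathbb{R})$. Unless a norm is specified, limits and
closures refer to locally uniform convergence in $\mathbb{C}$. The value of a
constant $C$ may vary from line to line.
\bigskip

\begin{center}
{\bf \large \S 1. Main results}
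\end{center}

For a discrete set $\Gamma\subset\mathbb{R}$ let $n_\Gamma(x)$ be the number of
its points between $0$ and $x$, taken with the sign of $x$. We call $\Gamma$
{\it $d$-regular} if
$$
\int\limits_\mathbb{R}\frac{|n_\Gamma(x)-d\cdot x|}{1+x^2}\,dx<\infty.
$$
The {\it interior Beurling--Malliavin density} $D_*(\Lambda)$ is the supremum
of those $d\ge0$ for which $\Lambda$ has a $d$-regular subset.
\smallskip

We fix an infinite $\delta$-separated set $\Lambda\subset\mathbb{R}$ and write
$D=D_*(\Lambda)$. For $a\ge0$ and $\eta>0$ put
$$
{\cal F}(a,\eta)=\{f\in{\cal E}_a:\ J(f)\le\eta\}.
$$
For $a=0$, Theorems 1.1--1.3 remain true if ${\cal E}_0$ is replaced by the set
of polynomials.
\medskip
\\
{\bf Theorem 1.1.} {\it Let $a\ge0$ and $\eta>0$.

1. If $a+\sqrt{2\eta}<\pi D$, then ${\cal F}(a,\eta)$ is normal.

2. If $a+\sqrt{2\eta}>\pi D$, then ${\cal F}(a,\eta)$ is not normal.

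3. If $\Lambda=\mathbb{Z}$ and $a+\sqrt{2\eta}=\pi$, then ${\cal F}(a,\eta)$ is
not normal.}
\medskip

In particular, the polynomials satisfying
$$
\sum_{n\in\mathbb{Z}}\frac{\log^+|f(n)|}{1+n^2}\le\eta
$$
form a normal family if and only if $\eta<\pi^2/2$. Below the threshold we
can compute the growth of the family.
\medskip
\\
{\bf Theorem 1.2.} {\it Let $a+\sqrt{2\eta}<\pi D$ and put
\begin{equation}
\label{kappa}
\kappa=\pi D-\sqrt{(\pi D-a)^2-2\eta}.
\end{equation}
Then the closure of ${\cal F}(a,\eta)$ is contained in ${\cal E}_\kappa$, and
$$
\lim_{|y|\to\infty}\frac{1}{|y|}\log\sup_{f\in{\cal F}(a,\eta)}|f(iy)|=\kappa.
$$}

Thus the type may increase in the limit. The next theorem says how much of the
logarithmic sum is used up by such an increase. Put
$$
T_a(\sigma)=\int\limits_a^{\max(a,\sigma)}(\pi D-t)^+\,dt,
\qquad 0\le\sigma\le\infty.
$$
Note that $T_a(\infty)=\frac12((\pi D-a)^+)^2$ and that $\kappa$ is the unique
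solution of $T_a(\kappa)=\eta$.
\medskip
\\
{\bf Theorem 1.3.} {\it For every $a\ge0$ and every entire function $g$,
\begin{equation}
\label{relax}
\inf\Big\{\liminf_{n\to\infty}J(f_n):\ f_n\in{\cal E}_a,\ f_n\to g\Big\}
=J(g)+T_a(\sigma(g)).
\end{equation}}

Our upper estimates for ${\cal F}(a,\eta)$ come from the following multiplier
theorem, in which the density of $\Lambda$ plays no role.
\medskip
\\
{\bf Theorem 1.4.} {\it Let $w:\Lambda\to[0,\infty)$, $r\ge1$, $\tau>0$, and
suppose that
$$
\sum_{\lambda\in\Lambda}\frac{w(\lambda)}{\lambda^2+r^2}\le\eta<\frac{\tau^2}{2}.
$$
Then there is an entire function $Q=Q^*$ with only real zeros such that
$$
|Q(\lambda)|\le|\lambda-ir|\,e^{-w(\lambda)},\quad\lambda\in\Lambda,
\qquad\quad |Q(ir)|\ge c\,e^{r\sqrt{\tau^2-2\eta}},
$$
\begin{equation}
\label{Qgrowth}
|Q(z)|\le 5re^{\tau r}(1+|z|)\,e^{\tau|y|},\qquad z\in\mathbb{C}.
\end{equation}
Here $c=\exp(-1-\pi\max(1/\delta,2\tau))$.}
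\medskip

Finally, we describe the sequences on which the discrete form of Krein's test
is valid. A measure is called indeterminate if some other positive measure on
$\mathbb{R}$ has the same moments.
\medskip
\\
{\bf Corollary 1.5.} {\it The following are equivalent:

1. $D>0$;

2. for some $\eta>0$ the polynomials with $J(f)\le\eta$ form a normal family;

3. every positive measure $\mu=\sum_{\lambda\in\Lambda}\mu_\lambda\delta_\lambda$
with finite moments such that
$\sum_{\lambda\in\Lambda}(1+\lambda^2)^{-1}\log\mu_\lambda>-\infty$ is
indeterminate.}
\medskip
\\
{\bf Remarks.}
1. By a theorem of M.~Mitkovski and A.~Poltoratski \cite{mp}, $D>0$ if and only
if every function in ${\cal E}_0$ which is bounded on $\Lambda$ is constant.
Such sequences may have arbitrarily long gaps.
\smallskip

2. For $\Lambda=\mathbb{Z}$, Statement 3 of Corollary 1.5 is due to Pedersen
\cite{pkr}. The implication 1$\Longrightarrow$3 can also be obtained from
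Poltoratski's solution of the type problem \cite{pol}.
\smallskip

3. The case $a+\sqrt{2\eta}=\pi D$ cannot be decided in terms of $D$ alone.
Adding three points to $\mathbb{Z}$ reverses Statement 3 of Theorem 1.1
(see Remark 4.3).
\medskip

The known results which we use are listed in \S 2. Theorem 1.4 is proved in
\S 3, and the estimates below the threshold are derived from it in \S 4.
In \S 5 we approximate entire functions by functions of smaller type. The two
parts are put together in \S 6.
\bigskip

\begin{center}
{\bf \large \S 2. Auxiliary results}
\end{center}

The {\it Cartwright class} consists of the entire functions of exponential type
with finite logarithmic integral. By Krein's theorem, these are exactly the
entire functions which are of bounded type (quotients of bounded analytic
functions) in both half-planes $\pm y>0$. A nonzero function $f$ of this class
satisfies $\sigma(f)=\limsup_{|y|\to\infty}|y|^{-1}\log|f(iy)|$ and
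\begin{equation}
\label{poisson}
\log|f(z)|\le\sigma(f)|y|+\frac{|y|}{\pi}\int\limits_\mathbb{R}
\frac{\log^+|f(t)|}{|t-z|^2}\,dt,\qquad y\ne0.
\end{equation}
By Cartwright's theorem, a function of type less than $\pi/h$ which is bounded
on a progression $x_0+h\mathbb{Z}$ is bounded on $\mathbb{R}$. For these facts
see \cite{lev,ko1}.
\smallskip

A family of disjoint bounded open intervals $I$ is {\it long} if
$\sum_I|I|^2/(1+{\rm dist}^2(0,I))=\infty$. The first statement below is a part
of the Beurling--Malliavin theorem on the radius of completeness \cite{bm2}.
The second comes from the equivalent definition of $D_*$ by means of intervals;
see \cite[\S 1.3]{mp}, where our regular sets are called strongly regular.
\medskip
\\
{\bf Theorem 2.1.} {\it 1. If $\Gamma$ is $d$-regular and $b>\pi d$, then some
nonzero function in $PW_b$ vanishes on $\Gamma$.

2. If $\Lambda'$ is separated and $d>D_*(\Lambda')$, then there is a long family
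of intervals $I$ with ${\rm card}(\Lambda'\cap I)\le d|I|$.}
\medskip

Let us record three simple consequences of the definitions.
\smallskip

(a) If $0\le d<D$ or $d=0$, then $\Lambda$ has a $d$-regular subset. Indeed,
from an increasing $d_1$-regular sequence $\{\gamma_k\}$ with $d_1>d$ we keep
the points at which the integer part of $kd/d_1$ jumps.
\smallskip

(b) If $\Gamma\subset\Lambda$ is $d$-regular, then
$D_*(\Lambda\setminus\Gamma)\le D-d$, because counting functions of disjoint
sets add up.
\smallskip

(c) There is a nonzero entire function $A$ of exponential type which vanishes on
$\Lambda$ and decays on $\mathbb{R}$ faster than any power. To get it, enlarge
$\Lambda$ to a set with exactly one point in each interval
$[k\delta,(k+1)\delta)$, apply Theorem 2.1, and multiply by the Fourier
transform of a smooth compactly supported function.
\medskip

The next result is the gap theorem of Mitkovski and Poltoratski
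\cite[Theorem B]{mp}.
\medskip
\\
{\bf Theorem 2.2.} {\it If $0<b<\pi D$, then there is a nonzero sequence
$\{c_\lambda\}\in\ell^1(\Lambda)$ such that $\sum c_\lambda e^{i\lambda t}=0$
for $|t|\le b$.}
\medskip

We also need a special case of de Branges' ordering theorem
\cite[Theorems 23 and 35]{br} and the one-dimensional case of H\"ormander's
theorem \cite[Theorem 4.4.2]{hor}.
\medskip
\\
{\bf Theorem 2.3.} {\it Let $V\ne\{0\}$ be a closed subspace of $PW_b$. Suppose
that for $f\in V$ we have $f^*\in V$, and $f/(z-\zeta)\in V$ for every zero
$\zeta$ of $f$. Then $V=PW_{b'}$ for some $b'\le b$.}
\medskip
\\
{\bf Theorem 2.4.} {\it Let $\varphi$ be a continuous subharmonic function in
$\mathbb{C}$ and let $F\in C_0^\infty(\mathbb{C})$. Then the equation
$\overline\partial v=F$ has a solution with
$\int_\mathbb{C}|v|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int_\mathbb{C}|F|^2e^{-\varphi}$.}
\medskip

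An interval of length $l$ contains at most $1+l/\delta$ points of a
$\delta$-separated set $\Gamma$. Applying this to level sets we see that, for a
unimodal function $\varphi\ge0$,
\begin{equation}
\label{uni}
\sum_{\gamma\in\Gamma}\varphi(\gamma)\le\sup\varphi+
\frac1\delta\int\limits_\mathbb{R}\varphi(x)\,dx.
\end{equation}

\bigskip

\begin{center}
{\bf \large \S 3. Proof of Theorem 1.4}
\end{center}

This section does not use Theorems 2.1--2.4. We begin with an energy
inequality. Positive forms of a related kind occur in \cite{bm1} and
\cite[VIII.B]{ko1}; the threshold in Theorem 1.1 depends on the exact constant
$1/2$ below.
\medskip
\\
{\bf Lemma 3.1.} {\it Let $H$ be bounded and analytic in a half-plane
$y>-\varepsilon$, let $\beta>0$ and $H(i\beta)=0$. Then $v={\rm Re}\,H$
satisfies
$$
-\frac1\pi\int\limits_\mathbb{R}\frac{v(x)v_y(x)}{x^2+\beta^2}\,dx
\ge\frac12|H'(i\beta)|^2.
$$}
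{\bf Proof.} Since $v_y={\rm Re}\,(iH')$, we have
$2vv_y={\rm Re}\,(iHH')+{\rm Re}\,(i\overline HH')$. The function $HH'$ is
bounded for $y\ge0$ and vanishes at $i\beta$, so by the Poisson formula the
first term contributes nothing. Write $H=(z-i\beta)G$. Then $G$ and $G'$ belong
to the Hardy class $H^2$ in the upper half-plane, and on $\mathbb{R}$
$$
-\frac{{\rm Re}\,(i\overline HH')}{x^2+\beta^2}
={\rm Re}\,(-i\overline GG')+\frac{\beta|G|^2}{x^2+\beta^2}.
$$
The first term on the right has a nonnegative integral by Plancherel's theorem,
since the spectrum of $G$ lies in $[0,\infty)$. The integral of the second is at
least $\pi|G(i\beta)|^2=\pi|H'(i\beta)|^2$. $\bigcirc$
\medskip

Now we pass to trigonometric polynomials with real zeros. For $L>0$ and real
points $\gamma_1,\dots,\gamma_n$, distinct modulo $L$, put
\begin{equation}
\label{S}
\ell(z)=\frac L\pi\sin\frac{\pi z}{L},\qquad
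S(z)=\prod_{j=1}^n\ell(z-\gamma_j),\qquad\tau=\frac{\pi n}{L}.
\end{equation}
{\bf Lemma 3.2.} {\it Suppose that the zero set $\Gamma$ of $S$ is
$\delta_1$-separated. Let $r\ge1$, $C_0=1+\pi/\delta_1$ and
$m=\sum_{\gamma\in\Gamma}r/(\gamma^2+r^2)$. Then
\begin{equation}
\label{energy}
\sum_{\gamma\in\Gamma}\frac{1}{\gamma^2+r^2}
\left(\log\left|\frac{S(ir)}{S'(\gamma)}\right|+C_0\right)
\ge\frac{\tau^2+m^2}{2}.
\end{equation}}
{\bf Proof.} Let $u=\log|S|$. For $y>0$ we have
$$
u_y(z)=\sum_{\gamma\in\Gamma}\frac{y}{|z-\gamma|^2},\qquad
u(z)=\tau y+{\rm Re}\,\Phi(z)+{\rm const},
$$
where $\Phi(z)=\sum_j\log(1-e^{2\pi i(z-\gamma_j)/L})$ is bounded for
$y\ge1/4$. In particular, $u_y(ir)=m$ and, by (\ref{uni}), $u_y\le C_0$ for
$y\ge1$.
\smallskip

We apply Lemma 3.1 with $\beta=r-1/2$ and $H(z)=\Phi(z+i/2)-\Phi(ir)$, so that
$$
v(z)=u(z+i/2)-u(ir)-\tau(y-\beta),\qquad |H'(i\beta)|\ge|m-\tau|.
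$$
On the real axis $v_y=u_y(x+i/2)-\tau$. The constant $\tau$ may be dropped from
the integral in Lemma 3.1, since $\int v(x)(x^2+\beta^2)^{-1}dx=0$. Further,
$\pi^{-1}u_y(x+i/2)$ is the sum of the Poisson kernels of the points
$\zeta_\gamma=\gamma+i/2$, and $H/(z^2+\beta^2)$ is bounded and analytic for
$y\ge0$. Hence Lemma 3.1 gives
\begin{equation}
\label{sum}
-\sum_{\gamma\in\Gamma}{\rm Re}\,\frac{H(\zeta_\gamma)}{\zeta_\gamma^2+\beta^2}
\ge\frac12(m-\tau)^2.
\end{equation}

Let $G=H/(z-i\beta)$ as before. Since $\zeta_\gamma+i\beta=\gamma+ir$ and
$\zeta_\gamma-i\beta=\gamma-ir+i$,
$$
\frac{H(\zeta_\gamma)}{\zeta_\gamma^2+\beta^2}
=\frac{(\gamma-ir)G(\zeta_\gamma)}{\gamma^2+r^2}
=\frac{H(\zeta_\gamma)-iG(\zeta_\gamma)}{\gamma^2+r^2}.
$$
The number ${\rm Re}\,(iG(\zeta_\gamma))$ is the mean value of $v_y$ over the
segment $[i\beta,\zeta_\gamma]$, on which $y\ge1/2$. So it does not exceed
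$C_0-\tau$. Also $|S(\gamma+i)|\ge|S'(\gamma)|$, because $|\ell(i)|\ge1$ and
$|\ell(x+i)|\ge|\ell(x)|$. Thus
$$
-v(\zeta_\gamma)=u(ir)-u(\gamma+i)-\tau r+\tau
\le\log\left|\frac{S(ir)}{S'(\gamma)}\right|-\tau r+\tau.
$$
Substituting these estimates in (\ref{sum}), we find that the left-hand side of
(\ref{energy}) is at least $\tau m+\frac12(m-\tau)^2=\frac12(\tau^2+m^2)$.
$\bigcirc$
\medskip

The zeros of the multiplier will be weighted Fekete points on a large circle
(see \cite{st} for this classical notion).
\medskip
\\
{\bf Proof of Theorem 1.4.} The estimate (\ref{Qgrowth}) does not depend on $w$.
By the theorems of Montel and Hurwitz we may therefore assume that $w=0$ outside
an interval $[-N,N]$.
\smallskip

Put $\delta_1=\min(\delta,1/(2\tau))$ and $L=\pi n/\tau$, where $n$ is a large
integer. Let $X$ be a maximal $L$-periodic $\delta_1$-separated set containing
$\Lambda\cap[-N,N]$. Every real point is within $\delta_1$ of $X$, so $X$ has at
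least $L/(2\delta_1)>n$ points in a period. Let $w_L$ be the $L$-periodic
function on $X$ which equals $w$ on $\Lambda\cap[-N,N]$ and vanishes at the
other points of a period. Then
$$
\eta_L:=\max\Big(\eta,\ \sum_{x\in X}\frac{w_L(x)}{x^2+r^2}\Big)\to\eta,
\qquad n\to\infty,
$$
and we may assume that $2\eta_L<\tau^2$.
\smallskip

Put $W(x)=e^{w_L(x)}/|\ell(x-ir)|$ and choose $\gamma_1,\dots,\gamma_n\in X$
which maximize
$$
\prod_jW(\gamma_j)\prod_{j<k}|\ell(\gamma_j-\gamma_k)|.
$$
These points are distinct modulo $L$. Define $S$ by (\ref{S}) and let
$$
Q_j(z)=\frac{S(z)}{W(\gamma_j)S'(\gamma_j)\,\ell(z-\gamma_j)}.
$$
Replacing $\gamma_j$ by $x\in X$ multiplies the above product by
$W(x)|Q_j(x)|$. Hence $W|Q_j|\le1$ on $X$, and so
\begin{equation}
\label{fek}
|Q_j(x)|\le e^{-w_L(x)}|\ell(x-ir)|\le e^{-w_L(x)}|x-ir|\cosh\frac{\pi r}{L},
\qquad x\in X.
\end{equation}
On the other hand,
$$
\log|Q_j(ir)|=\log\left|\frac{S(ir)}{S'(\gamma_j)}\right|-w_L(\gamma_j).
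$$
Let $B$ be the largest of these $n$ numbers. By periodicity and Lemma 3.2,
$$
\eta_L+(B+C_0)\frac mr\ge\frac{\tau^2+m^2}{2},
$$
whence
$$
B+C_0\ge r\,\frac{\tau^2-2\eta_L+m^2}{2m}\ge r\sqrt{\tau^2-2\eta_L}.
$$
Note that $c=e^{-C_0}$. Multiplying a suitable $Q_j$ by a constant in $(0,1]$,
we get a function $Q=Q^*$ of type at most $\tau$, bounded on $\mathbb{R}$ and
with real zeros, which satisfies (\ref{fek}) and
$|Q(ir)|=c\exp(r\sqrt{\tau^2-2\eta_L})$.
\smallskip

It remains to verify (\ref{Qgrowth}). The function
$q(z)=(Q(z)-Q(ir))/(z-ir)$ is in ${\cal E}_\tau$ and is bounded on $\mathbb{R}$.
On $X$ we have $|q|\le\cosh(\pi r/L)+e^{\tau r}\le2e^{\tau r}$. By Bernstein's
inequality,
$$
\|q\|_\infty\le2e^{\tau r}+\delta_1\tau\|q\|_\infty
\le2e^{\tau r}+\tfrac12\|q\|_\infty.
$$
Hence $|q(z)|\le4e^{\tau r}e^{\tau|y|}$, and (\ref{Qgrowth}) follows. Letting
$n\to\infty$ along a subsequence we obtain the required function. $\bigcirc$
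\medskip

We will use the Beurling--Malliavin multiplier theorem in the following form.
It is a quick consequence of Theorem 1.4; the idea of passing through an
arithmetic progression is that of \cite{ko98,kp}.
\medskip
\\
{\bf Corollary 3.3.} {\it Let $g$ be in the Cartwright class and let
$\sigma>\sigma(g)$. Then there are $g_n\in PW_\sigma$ such that $g_n\to g$ and
$|g_n|\le|g|$ on $\mathbb{R}$.}
\smallskip
\\
{\bf Proof.} Put $\tau=(\sigma-\sigma(g))/5$ and fix $0<h<\pi/\sigma$. By
Fubini's theorem, $g$ has a finite logarithmic sum over some progression
$x_0+h\mathbb{Z}$. After multiplication of $g$ by a small constant this sum is
less than $\tau^2/2$. Take $Q$ from Theorem 1.4 for this progression, with $r=1$
and $w=\log^+|g|$, and put $Q_0(z)=z^{-1}Q(z)\sin\tau z$. Then $Q_0$ is bounded
on $\mathbb{R}$, and so is $gQ_0$ by Cartwright's theorem. Let
$$
E(z)=Cz^{-2k-1}Q_0(z)Q_0(-z)\sin\tau z,
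$$
where $C$ and $k\ge0$ are chosen so that $E(0)=1$. Both $E$ and $Eg$ are
$O(1/|x|)$ on $\mathbb{R}$, and $Eg\in PW_\sigma$.
\smallskip

Since $E$ is even, $E(z)=\prod_j(1-z^2/x_j^2)$ with $0<x_1\le x_2\le\dots$.
Put $E_n(z)=\prod_{j>n}(1-z^2/x_j^2)$. We have $|E_n(x)|\le1$ for
$|x|\le\sqrt2x_n$ and $|E_n(x)|\le|E(x)|$ for $|x|\ge\sqrt2x_n$. So for large $n$
we may take $g_n=E_ng$. $\bigcirc$
\bigskip

\begin{center}
{\bf \large \S 4. Estimates below the threshold}
\end{center}

Theorem 1.4 reduces the problem to functions of at most linear growth on
$\Lambda$. These are controlled by a single meromorphic function with poles in
$\Lambda$ which is exponentially small away from the real axis. Identities of
the form (\ref{interp}) go back to de Branges; see the proof of Theorem A in
\cite{mp} and, for polynomials, \cite[Lemma 3.6]{bbh}.
\medskip
\\
{\bf Lemma 4.1.} {\it Let $0<\sigma<\pi D$ and let ${\cal G}_\sigma$ be the set
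of all $g\in{\cal E}_\sigma$ with $|g(\lambda)|\le1+|\lambda|$ on $\Lambda$.
Then ${\cal G}_\sigma$ is normal, its closure lies in the Cartwright class, and
\begin{equation}
\label{Ggrowth}
\log\sup_{g\in{\cal G}_\sigma}|g(iy)|\le\sigma|y|+o(|y|),\qquad|y|\to\infty.
\end{equation}}
{\bf Proof.} Fix $\sigma<b<b+\varepsilon<\pi D$. Take the sequence from
Theorem 2.2 for $b+\varepsilon$, choose $\lambda_0$ in its support, and multiply
the sequence by a small multiple of
$\sin\varepsilon(\lambda-\lambda_0)/(\lambda-\lambda_0)$. We get a nonzero
sequence $\{c_\lambda\}$ such that
$$
\sum|c_\lambda|(1+|\lambda|)\le1,\qquad
\sum c_\lambda e^{i\lambda t}=0,\quad|t|\le b.
$$
Put $M(z)=\sum c_\lambda/(z-\lambda)$. The formula
$(z-\lambda)^{-1}=-i\int_0^\infty e^{it(z-\lambda)}dt$ for $y>0$ and its
counterpart for $y<0$ show that $|M(z)|\le|y|^{-1}e^{-b|y|}$. We claim that
\begin{equation}
\label{interp}
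g(z)M(z)=\sum_{\lambda\in\Lambda}\frac{c_\lambda g(\lambda)}{z-\lambda},
\qquad g\in{\cal G}_\sigma.
\end{equation}

The difference of the two sides is entire. Outside the discs
$|z-\lambda|<\delta/3$ it is at most $C(1+|g|)$ in modulus, so by the maximum
principle it is of exponential type. It tends to zero in the two angles
$|y|\ge\theta|z|$, where $\sigma/b<\theta<1$. The two complementary angles have
opening less than $\pi$. By the Phragm\'en--Lindel\"of principle the difference
is bounded, and hence is zero.
\smallskip

It follows that $|g(z)|\le(|M(z)|\,{\rm dist}(z,\Lambda))^{-1}$. Using this on
circles which avoid the zeros and the poles of $M$, we see that
${\cal G}_\sigma$ is normal. By dominated convergence, (\ref{interp}) holds for
all $g$ in the closure. Cauchy transforms of finite measures are of bounded type
in both half-planes, so these $g$ are in the Cartwright class.
\smallskip

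Finally, $M$ is bounded and not identically zero in the half-planes $\pm y\ge1$.
Therefore the functions $\log|M(x\pm i)|$ are integrable with the weight
$(1+x^2)^{-1}$. We have $|g(x\pm i)|\le1/|M(x\pm i)|$. Applying (\ref{poisson})
to $g(z\pm i)$ and using dominated convergence, we get (\ref{Ggrowth}).
$\bigcirc$
\medskip
\\
{\bf Theorem 4.2.} {\it Let $a+\sqrt{2\eta}<\pi D$ and let $\kappa$ be given by
(\ref{kappa}). Then ${\cal F}(a,\eta)$ is normal,
\begin{equation}
\label{upper}
\limsup_{|y|\to\infty}\frac1{|y|}\log\sup_{f\in{\cal F}(a,\eta)}|f(iy)|\le\kappa,
\end{equation}
and the closure of ${\cal F}(a,\eta)$ consists of Cartwright functions of type
at most $\kappa$.}
\smallskip
\\
{\bf Proof.} Fix $\tau$ with $\sqrt{2\eta}<\tau<\pi D-a$. For
$f\in{\cal F}(a,\eta)$ and $r\ge1$ let $Q_{f,r}$ be the function of Theorem 1.4
corresponding to $w=\log^+|f|$. Then
$$
r^{-1}fQ_{f,r}\in{\cal G}_{a+\tau},\qquad
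|Q_{f,r}(\pm ir)|\ge c\,e^{r\sqrt{\tau^2-2\eta}}.
$$
By (\ref{Ggrowth}), the left-hand side of (\ref{upper}) is at most
$a+\tau-\sqrt{\tau^2-2\eta}$. This tends to $\kappa$ as $\tau\to\pi D-a$.
\smallskip

Now let $f_n\in{\cal F}(a,\eta)$. By (\ref{Qgrowth}) and Lemma 4.1, along a
subsequence we have $Q_{f_n,1}\to Q$ and $f_nQ_{f_n,1}\to g$, where $Q$ and $g$
are in the Cartwright class and $|Q(i)|\ge c$. This subsequence of $f_n$
converges uniformly on every circle which avoids the zeros of $Q$, and hence
locally uniformly. So the family is normal. The limit $g/Q$ is in the Cartwright
class by Krein's theorem, and its type is at most $\kappa$ by (\ref{upper}).
$\bigcirc$
\medskip
\\
{\bf Remark 4.3.} Let $\Lambda=\mathbb{Z}\cup\{1/4,1/2,3/4\}$, $\eta>0$ and
$a+\sqrt{2\eta}=\pi$. Then ${\cal F}(a,\eta)$ is normal. Indeed, each $f$ in this
family satisfies $J(f/2)<\eta$. So Theorem 1.4 applies to $w=\log^+|f/2|$ with
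$r=1$ and some $\tau<\sqrt{2\eta}$, and its constants are uniform in $f$. The
function $g=fQ/2$ has type less than $\pi$. The proof of (\ref{interp}) works for
this $g$ with $M(z)=1/(P(z)\sin\pi z)$, where $P$ is the cubic polynomial
vanishing at the three added points; here $c_\lambda=O(|\lambda|^{-3})$. Thus the
functions $g$ form a normal family, and we finish as above.
\bigskip

\begin{center}
{\bf \large \S 5. Approximation by functions of smaller type}
\end{center}

For an entire function $g$ and $b>0$ put
$$
K_b(g)=\inf\Big\{\liminf_{n\to\infty}J(f_n):\ f_n\in PW_b,\ f_n\to g\Big\}.
$$
We define $K_0(g)$ in the same way, with polynomials $f_n$. A diagonal argument
shows that each $K_b$ is lower semicontinuous. The aim of this section is the
following inequality.
\medskip
\\
{\bf Theorem 5.1.} {\it If $0\le a<\sigma<\infty$, then
$K_a(g)\le K_\sigma(g)+T_a(\sigma)$ for every entire function $g$.}
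\medskip

We will lower the type in small steps. At the level $b$ we can still make the
approximating functions vanish on a part of $\Lambda$ of density almost
$\min(D,b/\pi)$. Their growth is then confined to intervals where the rest of
$\Lambda$ is as sparse as possible.
\smallskip

The following observation is used several times. Suppose that $f_n\to g$ and
that, outside a fixed finite subset of $\Lambda$,
$$
|f_n(\lambda)|\le C(1+|\lambda|)^Ce^{\varphi_n(\lambda)},\qquad\varphi_n\ge0,
$$
with $C$ independent of $n$. Splitting the sum at $|\lambda|=R$ and letting first
$n$ and then $R$ tend to infinity, we get
\begin{equation}
\label{obs}
\limsup_{n\to\infty}J(f_n)\le J(g)+\limsup_{n\to\infty}
\sum_{\lambda\in\Lambda}\frac{\varphi_n(\lambda)}{1+\lambda^2}.
\end{equation}

The next proof combines two known devices: weights made of bumps on a long
family of intervals, as in the Beurling--Malliavin theory, and the
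$\overline\partial$-construction of entire functions with a subharmonic
majorant.
\medskip
\\
{\bf Lemma 5.2.} {\it Let $\Lambda'$ be separated, $d'>D_*(\Lambda')$ and
$s,\varepsilon>0$. Then there are functions $e_n\in{\cal E}_\varepsilon$, each
bounded on $\mathbb{R}$, such that $e_n\to e^{isz}$ and
$\limsup_{n\to\infty}J_{\Lambda'}(e_n)\le\pi sd'$.}
\smallskip
\\
{\bf Proof.} Choose $d>D_*(\Lambda')$ and $\rho\in(0,1)$ with
$d(1+\rho)^2\le d'(1-\rho)$. By Theorem 2.1 there is a long family of intervals
with ${\rm card}(\Lambda'\cap I)\le d|I|$. It stays long when we discard the
intervals which meet a given bounded set. We discard those meeting $[-1,1]$ and
put $\rho_I=|I|/{\rm dist}(0,I)$.
\smallskip

We may assume that all $\rho_I\le\rho$. Indeed, an interval with $\rho_I>\rho$
can be cut, along a geometric progression, into pieces for which this ratio lies
in $[\rho/3,\rho]$. One of the pieces satisfies the same density bound, and we
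keep only this piece. The new family is long whether finitely or infinitely many
intervals have been replaced.
\smallskip

Fix $\psi\in C_0^\infty(0,1)$ with $0\le\psi\le1$ and $\int\psi\ge1-\rho$. For
$I=(\alpha,\alpha+|I|)$ let $\psi_I(x)=|I|\,\psi((x-\alpha)/|I|)$. Then
$$
\sum_{\lambda\in\Lambda'}\frac{\psi_I(\lambda)}{1+\lambda^2}\le d\rho_I^2
\le d'\int\limits_\mathbb{R}\frac{\psi_I(t)}{t^2}\,dt.
$$
Since $\sum\rho_I^2=\infty$, there are $\theta_n\in(0,1/n]$ and finite sums
$\varphi_n=\theta_n\sum\psi_I$, vanishing on $[-n^3,n^3]$, such that
\begin{equation}
\label{phi}
\int\limits_\mathbb{R}\frac{\varphi_n(t)}{t^2}\,dt=\pi s,\qquad
\sum_{\lambda\in\Lambda'}\frac{\varphi_n(\lambda)}{1+\lambda^2}\le\pi sd'.
\end{equation}

In the rest of the proof $n$ is large and the constants do not depend on $n$.
In particular, $|\varphi_n'|\le1$. Put $U_n=\varphi_n$ on $\mathbb{R}$ and
$$
U_n(z)=\frac{\varepsilon|y|}{2}+\frac{|y|}{\pi}\int\limits_\mathbb{R}
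\frac{\varphi_n(t)}{|t-z|^2}\,dt,\qquad y\ne0.
$$
The derivative in $y$ at $y=0+$ of the Poisson integral of $\psi_I$ is
nonnegative outside $I$. On $I$ it is at least $-C$, where by scaling $C$
depends only on $\psi$. The intervals are disjoint, so
$\partial_yU_n(x+i0)\ge\varepsilon/2-C/n>0$. Hence $U_n$ is subharmonic in
$\mathbb{C}$. For $|z|\le2n$ and $|t|\ge n^3$ we have
$t^2/|t-z|^2=1+O(n^{-2})$, and so, by (\ref{phi}),
\begin{equation}
\label{Ulow}
U_n(z)\ge s|y|-1,\qquad|z|\le2n.
\end{equation}
To estimate $U_n$ from above, use $\varphi_n(t)\le\varphi_n(x)+|t-x|$ when
$|t-x|\le|x|+1$, and $|t|\le2|t-x|$ otherwise. For $0<|y|\le1$ this gives
\begin{equation}
\label{Uup}
\begin{aligned}
U_n(z)&\le\frac\varepsilon2+\varphi_n(x)+
\frac{|y|}{\pi}\log\Big(1+\frac{(|x|+1)^2}{y^2}\Big)+4s\\
&\le\varphi_n(x)+\log(1+|x|)+C.
\end{aligned}
\end{equation}

Let $\chi$ be a smooth function equal to $1$ for $|z|\le1$ and to $0$ for
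$|z|\ge2$, and put $F_n(z)=\chi(z/n)e^{isz}$. We apply Theorem 2.4 with the
weight $2U_n+\log(1+|z|^2)$. The function $\overline\partial F_n$ is supported in
$n\le|z|\le2n$, where $|\overline\partial F_n|\le Cn^{-1}e^{U_n}$ by
(\ref{Ulow}). So there is $v_n$ such that $h_n=F_n-v_n$ is entire and
$$
\int\limits_\mathbb{C}\frac{|v_n|^2e^{-2U_n}}{(1+|z|^2)^3}\le\frac{C}{n^2},\qquad
\int\limits_\mathbb{C}\frac{|h_n|^2e^{-2U_n}}{(1+|z|^2)^3}\le C.
$$
The $U_n$ are uniformly bounded on compact sets. Thus $h_n\to e^{isz}$ in
$L^2_{\rm loc}$, and therefore locally uniformly. By the mean value inequality,
$$
|h_n(z)|\le C(1+|z|)^3\exp\max_{|\zeta-z|\le1}U_n(\zeta).
$$
Since $U_n\le\varepsilon|y|/2+\max\varphi_n$, we have
$\sigma(h_n)\le\varepsilon/2$. By (\ref{Uup}),
$|h_n(x)|\le C(1+|x|)^4e^{\varphi_n(x)}$ on $\mathbb{R}$. Finally, put
$$
e_n(z)=h_n(z)\Big(\frac{\sin(z/n)}{z/n}\Big)^4.
$$
These functions are bounded on $\mathbb{R}$, belong to ${\cal E}_\varepsilon$ and
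tend to $e^{isz}$. The estimate for $J_{\Lambda'}(e_n)$ follows from (\ref{phi})
and from (\ref{obs}) applied to $\Lambda'$. $\bigcirc$
\medskip
\\
{\bf Lemma 5.3.} {\it Let $\Gamma$ be $d$-regular and $b>\pi d$. Then the space
$V_0$ of those functions in $PW_b$ which vanish at all but finitely many points
of $\Gamma$ is norm dense in $PW_b$.}
\smallskip
\\
{\bf Proof.} By Theorem 2.1, $V_0\ne\{0\}$. This space is invariant under
$f\mapsto f^*$ and under dividing out zeros. In particular, for each
$\zeta\in\mathbb{C}$ it contains a function $k$ with $k(\zeta)=1$. Let $V$ be the
norm closure of $V_0$. If $f\in V$, $f(\zeta)=0$, and $f_n\in V_0$ tend to $f$ in
norm, then $(f_n-f_n(\zeta)k)/(z-\zeta)\in V_0$ tend to $f/(z-\zeta)$ in norm. By
Theorem 2.3, $V=PW_{b'}$. Multiplying a nonzero element of $V_0$ by a suitable
$e^{itz}$, we get an element of $V_0$ whose spectrum contains the point $b$.
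Hence $b'=b$. $\bigcirc$
\medskip
\\
{\bf Lemma 5.4.} {\it If $0<t\le b$ and $g\in PW_{b+t}$, then
$K_b(g)\le J(g)+t(\pi D-b)^+$.}
\smallskip
\\
{\bf Proof.} Let $0<\varepsilon<b/3$, $b_1=b-\varepsilon$ and $s=t+\varepsilon$.
Then $b_1+s=b+t$ and $s\le2b_1$. Cutting the spectrum of $g$ at $\pm b_1$, we
write
$$
g=g_0+e^{isz}g_1+e^{-isz}g_2,\qquad g_j\in PW_{b_1}.
$$
Put
$$
d=(\min(D,b_1/\pi)-\varepsilon)^+,\qquad d'=(D-b_1/\pi)^++2\varepsilon.
$$
By (a) and (b) of \S 2, there is a $d$-regular set $\Gamma\subset\Lambda$, and
$\Lambda'=\Lambda\setminus\Gamma$ satisfies $D_*(\Lambda')\le D-d<d'$. Also
$\pi d<b_1$.
\smallskip

Assume first that the $g_j$ vanish at all but finitely many points of $\Gamma$.
With $e_n$ from Lemma 5.2, put
$$
f_n=g_0+e_ng_1+e_n^*g_2\in PW_b.
$$
Then $f_n\to g$, the $f_n$ vanish on $\Gamma$ outside a fixed finite set, and
$|f_n|\le C\max(1,|e_n|)$ on $\Lambda'$. By (\ref{obs}),
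\begin{equation}
\label{step}
K_b(g)\le J(g)+\pi sd'.
\end{equation}

In general, Lemma 5.3 shows that $g$ is a norm limit of functions $g^{(k)}$ of
this special form. They are uniformly bounded on $\mathbb{R}$, so
$\limsup J(g^{(k)})\le J(g)$ by (\ref{obs}). Since $K_b$ is lower semicontinuous,
(\ref{step}) holds for $g$. Now let $\varepsilon\to0$. $\bigcirc$
\medskip

For the last step, from a small type to polynomials, a rough estimate suffices.
\medskip
\\
{\bf Lemma 5.5.} {\it If $g\in PW_b$, then $K_0(g)\le J(g)+2eb/\delta$.}
\smallskip
\\
{\bf Proof.} Let $p_n$ be the Taylor polynomial of $g$ at $0$ of order $n-1$.
By Bernstein's inequality,
$$
|g(x)-p_n(x)|\le\|g\|_\infty\frac{(b|x|)^n}{n!}
\le\|g\|_\infty\Big(\frac{eb|x|}{n}\Big)^n,\qquad x\in\mathbb{R}.
$$
Thus $|p_n|\le2\|g\|_\infty e^{\varphi_n}$ on $\mathbb{R}$, where
$\varphi_n(x)=n\log^+(eb|x|/n)$. On each half-axis the function
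$\varphi_n(x)/x^2$ is unimodal, with integral $eb$ and maximum $O(1/n)$. It
remains to apply (\ref{uni}) and (\ref{obs}). $\bigcirc$
\medskip
\\
{\bf Proof of Theorem 5.1.} Apply Lemmas 5.4 and 5.5 to the terms of a sequence
tending to $g$. By lower semicontinuity we get, for every entire $g$ and
$0<t\le b$,
$$
K_b(g)\le K_{b+t}(g)+t(\pi D-b)^+,\qquad K_0(g)\le K_b(g)+2eb/\delta.
$$
If $a>0$, we use the first inequality repeatedly along a partition of
$[a,\sigma]$. The added terms form a Riemann sum for $T_a(\sigma)$, and we let
the mesh tend to zero. For $a=0$ we then have
$K_0(g)\le K_\sigma(g)+T_b(\sigma)+2eb/\delta$, and we let $b\to0$. $\bigcirc$
\bigskip

\begin{center}
{\bf \large \S 6. Proofs of Theorems 1.1--1.3}
\end{center}
{\bf Proof of Theorem 1.3.} We first show that the left-hand side of
(\ref{relax}) is not less than the right-hand side. Let $f_n\in{\cal E}_a$,
$f_n\to g$ and $J(f_n)\to l<\infty$. By Fatou's lemma, $J(g)\le l$. Take any
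$\eta>l-J(g)$. There is $R$ such that for all large $n$
$$
\sum_{|\lambda|>R}\frac{\log^+|f_n(\lambda)|}{1+\lambda^2}\le\eta.
$$
Choose $c\in(0,1]$ with $|cf_n(\lambda)|\le1$ for all $n$ and $|\lambda|\le R$.
Then $cf_n\in{\cal F}(a,\eta)$ for large $n$. If $\eta<T_a(\infty)$, then
Theorem 4.2 gives $\sigma(g)\le\kappa$, so $T_a(\sigma(g))\le\eta$. If
$\eta\ge T_a(\infty)$, the last inequality is trivial. Hence
$l\ge J(g)+T_a(\sigma(g))$.
\smallskip

To finish the proof, including the version for polynomials, it suffices to show
that
\begin{equation}
\label{fin}
K_a(g)\le J(g)+T_a(\sigma(g))
\end{equation}
whenever $J(g)<\infty$.
\smallskip

Suppose that $\sigma(g)<\pi D$. Since $J(cg)\to0$ as $c\to0$, Theorem 4.2 with
$\sigma(g)$ in place of $a$ shows that $g$ is in the Cartwright class. By
Corollary 3.3, $K_\sigma(g)\le J(g)$ for every $\sigma>\max(a,\sigma(g))$. Now
(\ref{fin}) follows from Theorem 5.1 and the continuity of $T_a$.
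\smallskip

Suppose that $\sigma(g)\ge\pi D$, so that $T_a(\sigma(g))=T_a(\infty)$. Let $A$
be the function from (c) of \S 2 and fix $\sigma>\max(a,\sigma(A))$. Let $A_n$ be
obtained from $A$ by dividing out its zeros in the disc $|z|\le n$. Choose a
polynomial $p_n$ so close to $g/A_n$ on this disc that $|A_np_n-g|\le1/n$ there.
The function $A_np_n$ belongs to $PW_\sigma$ and vanishes on
$\Lambda\setminus[-n,n]$. Hence $J(A_np_n)\le J(g)+C/n$ and
$K_\sigma(g)\le J(g)$. Theorem 5.1 again gives (\ref{fin}). $\bigcirc$
\medskip

By (\ref{fin}), every entire function $g$ with
\begin{equation}
\label{clos}
J(g)+T_a(\sigma(g))<\eta
\end{equation}
is a limit of functions from ${\cal F}(a,\eta)$, and these can be taken to be
polynomials if $a=0$.
\medskip
\\
{\bf Proof of Theorem 1.1.} Statement 1 is contained in Theorem 4.2. In
Statement 2 we have $\eta>T_a(\infty)$. So all constant multiples of the function
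$A$ satisfy (\ref{clos}), and the family is not normal.
\smallskip

In Statement 3 we have $a<\pi$ and $T_a(\sigma)<\eta$ for all $\sigma<\pi$. For
small $\varepsilon>0$ consider the function
$$
g_\varepsilon(z)=\frac12\int\limits_0^{\pi-\varepsilon}\frac{\sin tz}{\pi-t}\,dt,
$$
whose type is less than $\pi$. For $n\in\mathbb{Z}$ we have
$|g_\varepsilon(n)|=\frac12\big|\int_\varepsilon^\pi t^{-1}\sin nt\,dt\big|\le1$.
Thus $g_\varepsilon$ satisfies (\ref{clos}). But $|g_\varepsilon(i)|\to\infty$ as
$\varepsilon\to0$. $\bigcirc$
\medskip
\\
{\bf Proof of Theorem 1.2.} In view of Theorem 4.2, only the lower estimate is
needed. For $0<\sigma<\kappa$ the function $\cos\sigma z$ satisfies (\ref{clos}).
Hence $\sup_{f\in{\cal F}(a,\eta)}|f(iy)|\ge\cosh\kappa y$ for all real $y$.
$\bigcirc$
\medskip
\\
{\bf Proof of Corollary 1.5.} Statements 1 and 2 are equivalent by Theorem 1.1.
By the classical criterion of M.~Riesz (see \cite[V.D]{ko1}), $\mu$ is
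indeterminate if and only if the functional $p\mapsto p(i)$ on polynomials is
bounded in the norm of $L^2(\mu)$.
\smallskip

Assume Statement 2 and let $\mu$ be as in Statement 3. If $\|p\|_{L^2(\mu)}\le1$,
then $|p(\lambda)|\le\mu_\lambda^{-1/2}$. By dominated convergence there is
$c>0$, independent of $p$, such that $J(cp)\le\eta$. So $|p(i)|\le C$, and $\mu$
is indeterminate.
\smallskip

Now let $D=0$, so that $T_0\equiv0$. We may assume that $A(i)\ne0$. Applying
(\ref{fin}) to multiples of $A$, we find polynomials $p_k$ with
$J(p_k)\le2^{-k}$ and $|p_k(i)|\ge k$. Put
$$
\mu_\lambda=\exp\Big(-\sqrt{|\lambda|}-2\sum_{k\ge1}\log^+|p_k(\lambda)|\Big).
$$
This measure satisfies the hypotheses of Statement 3, and the $p_k$ are bounded
in $L^2(\mu)$. Hence $\mu$ is determinate, and Statement 3 fails. $\bigcirc$

\end{document}
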